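\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{float}
\usepackage[capitalise]{cleveref}
\usepackage{microtype}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newcommand{\claims}{\mathbf{c}}
\newcommand{\rates}{\mathbf{r}}
\newcommand{\tech}{\mathcal{K}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\dep}{dep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal Bankruptcy Rules under Costly Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
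When the claims on an insufficient estate are private and costly to prove, a court must choose both how to divide the estate and how much evidence to demand.
Zumer, Segal-Halevi and Sarne showed that if cost rates are fixed in advance, then the proportional rule is truthful only when honest proof is free, and a Talmudic rule is best.
We solve the joint design problem, in which scrutiny may depend on the filed claims, and find that the ranking is reversed.

If evidence costs scale with the amounts involved, the proportional rule can be made truthful in dominant strategies by matching scrutiny to the recovery rate.
If the marginal cost of lying is also nonincreasing, as with linear costs, this mechanism maximizes welfare among all truthful mechanisms at every profile of claims.
Under a strict concavity condition no other rule does so.
Claimant-specific linear costs lead to priority classes with proportional division inside each class.

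For arbitrary evidence costs we characterize the rules that can be optimal.
An efficient, continuous, monotone and symmetric rule is uniquely optimal for some evidence technology if and only if it is consistent.

Finally, under the conditions that make the proportional rule optimal, we find the optimal Bayesian mechanism for independent claims.
The proportional mechanism, which uses no prior, obtains at least $1-e^{-\gamma}/2\approx0.719$ of its welfare, where $\gamma$ is Euler's constant. This bound is tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{bankruptcy problem}, an estate has to be shared by claimants who are together owed more than it is worth.
Liquidation law usually sorts the claims into priority classes and applies the \emph{proportional rule} within each class.
The theory offers many alternatives, such as \emph{constrained equal awards (CEA)}, \emph{constrained equal losses (CEL)} and the \emph{Talmud rule}.
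It compares them through axioms, among which \emph{consistency} is central \citep{thomson2019}.
Nearly all of this theory treats the claims as known.

\citet{zumer2026} dropped that assumption.
In their model a claimant pays $p^T$ per unit for the true part of his claim and $p^F$ per unit for the false part.
The rates are tied by a function $p^T=\dep(p^F)$, because whatever deters a liar also burdens an honest claimant.
They prove that the proportional rule is truthful only if $p^T=0$, and that no piecewise smooth rule for $N$ claimants is truthful if $p^T>1/N$.
The Talmudic rule TAL--$1/N$ reaches this bound and maximizes welfare.
They conclude that the rule and the evidentiary regime should be designed together.

Their regime, however, is a single pair of rates, chosen before any claim is filed.
A claim that will pay ten cents on the dollar is examined as closely as one that will be paid almost in full.
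A real court can look at the claims first.
United States law, for instance, directs the trustee to examine claims ``if a purpose would be served'' (11 U.S.C.\ \S704(a)(5)).
This leads to our first question:
\begin{quote}
(Q1) \emph{If both the awards and the scrutiny may depend on the filed claims, which truthful procedure leaves the most to the claimants?}
\end{quote}
The answer may vary with the way evidence is produced, so we also ask:
\begin{quote}
(Q2) \emph{Which allocation rules are the answer to (Q1) for some evidence costs?}
\end{quote}

\paragraph{Contribution.}
We describe the court's options by an \emph{evidence technology}: a set of tests, each specifying what a claimant pays as a function of his true entitlement.
A technology is \emph{scale-free} if costs scale with the amounts involved.
It is \emph{regular} if it is moreover generated by tests in which the marginal cost of lying does not increase.
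The linear costs of \citet{zumer2026} are regular for every dependence $\dep$.
Claims may exceed the estate.

\textbf{(Q1): The proportional rule is optimal.}
For every regular technology, the proportional rule with suitably chosen tests is truthful in dominant strategies, and no truthful mechanism has higher welfare at any profile (\cref{thm:prop}).
With linear costs and convex $\dep$, the prescription is to set $p^F$ equal to the recovery rate, the fraction of each claim that is paid.
If $\dep$ is strictly convex, no other rule is optimal (\cref{cor:linear}).
The mechanism also resists collusion and false names.
When claimants have different linear dependences, it is optimal to pay them in priority classes, proportionally within each class (\cref{thm:classes}).

\textbf{(Q2): Optimality is equivalent to consistency.}
Among efficient, continuous, monotone and symmetric rules, those that are uniquely optimal for some technology are exactly the consistent ones (\cref{thm:consistent}).

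\textbf{Bayesian truthfulness.}
A court that knows the distribution of the entitlements has more options.
For regular technologies and independent entitlements we find its optimal mechanism, whose allocation rule does not depend on the technology (\cref{thm:bayes}).
For every scale-free technology, including those with convex penalties, there is a prior under which such a court gains almost nothing over the proportional mechanism (\cref{thm:zipf}).
Hence the proportional mechanism has the best worst-case guarantee for all these technologies (\cref{cor:minimax}).

Finally, we determine how much a court can lose by using the proportional mechanism when it does know the prior.
For regular technologies, the worst ratio to the Bayesian optimum is exactly $1-e^{-\gamma}/2$, and the ratio tends to $1$ when individual claims are small (\cref{thm:price}).

Proportional division, priority classes and consistency are usually defended on grounds of fairness.
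In our results all three arise from minimizing the cost of finding out who is owed what.

\section{Related Work}\label{sec:related}

We refer to \citet{thomson2019} for the general theory and discuss only the work on which we build.

\subsection{Classical and Consistent Rules}

The model is due to \citet{oneill1982}, who characterized the proportional rule by its immunity to merging and splitting known claims.
\citet{aumann1985} explained the Talmud rule through consistency, and \citet{moreno2006} embedded it in the TAL--$\theta$ family.
\citet{young1987} proved that continuous, symmetric and consistent rules are parametric, and that each optimizes an additively separable objective.
\Cref{thm:consistent} uses his representation and his idea of integrating the parameter to obtain an objective.
What we add is that such an objective is the welfare frontier of an incentive problem, and that a uniquely optimal monotone rule for any evidence technology must be consistent.

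\subsection{Bankruptcy with Private Claims}

The closest work is \citet{zumer2026}.
We take from it the linear costs, the dependence between the rates, and the welfare criterion.
Larger claims, nonlinear costs, claimant-specific rates and contingency fees are listed there as open directions.

\citet{ertemel2026} studies two possible claim levels, perfect audits and a fixed sanction.
He lets audit probabilities depend on the reports and shows that CEA uniquely minimizes the expected number of audits at every profile.
Our profile-by-profile notion of optimality is the counterpart of his, and (Q2) takes up his remark that richer settings may select other rules.
Our model does not contain his, in which the authority pays for audits and awards are recomputed after a lie is detected.
The conclusions are compatible: on his domain, CEA pays the certified part of each claim in full and the privately known parts proportionally.

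\subsection{Costly Verification and Falsification}

Allocations and audits are chosen jointly in \citet{border1987} and \citet{benporath2014}.
As in the latter paper, the incentive constraint of the worst-off type drives our upper bounds.
\citet{lacker1989} obtain equity-like contracts when a single agent can falsify a state at a cost.
\citet{hartline2008} and \citet{li2023} maximize utility net of screening costs in the allocation of goods.
Seniority among creditors has been explained by the cost of verifying the debtor's assets \citep{winton1995} and by the cost of contesting priority \citep{welch1997}.
In those two models the size of a claim is not the private information.

Our Bayesian results use the inequalities of \citet{border1991} and the idea behind the lexicographically optimal base of \citet{fujishige1980}.
The prior in \cref{thm:zipf} is a version of the equal-revenue distribution used for auction lower bounds \citep{goldberg2006}.
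A correlation-gap argument \citep{yan2011} would give the weaker constant $1-1/e$ in \cref{thm:price}.

\section{Model}\label{sec:model}

We first fix the standard notation and then introduce evidence costs. Throughout, $y_+:=\max\{y,0\}$.

\subsection{The Standard Bankruptcy Problem}

A \emph{problem} $(E,\claims)$ consists of an estate $E\ge0$ and a claim $c_i\ge0$ for each member of a finite nonempty set of claimants.
When this set is fixed we label it $[N]$.
We write $C$ for the total claim, $c_{-i}$ for the claims of the rivals of $i$, and $C_{-i}$ for their total.
The \emph{conflict domain} is given by $C>E$.
The \emph{recovery rate} is
\[
r(E,\claims):=\min\{1,E/C\},
\]
with value $1$ when $C=0$.

\subsection{Allocation Rules and Basic Properties}

An \emph{allocation rule} $\phi$ assigns to every problem awards with $0\le\phi_i(E,\claims)\le c_i$ and $\sum_i\phi_i(E,\claims)\le E$. It is:
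\begin{itemize}
\item \emph{efficient} if the awards always sum to $\min\{E,C\}$;
\item \emph{monotone} if $\phi_i$ is nondecreasing in $c_i$;
\item \emph{continuous} if it is jointly continuous in $(E,\claims)$;
\item \emph{symmetric} if equal claims receive equal awards;
\item \emph{consistent} if $x=\phi(E,\claims)$ implies $\phi\bigl(\sum_{i\in S}x_i,\claims_S\bigr)=x_S$ for every nonempty group $S$ of claimants.
\end{itemize}
The \emph{proportional rule} awards $r(E,\claims)\,c_i$ to claimant $i$.

\subsection{Tests and Evidence Technologies}\label{sec:tech}

Each claimant privately knows his \emph{entitlement} $t\ge0$ and may file any claim $c\ge0$.
The court examines the claim, at an expected cost to the claimant that depends on $t$ and includes any penalty.

\begin{definition}[Evidence technology]\label{def:tech}
A \emph{test} for a claim $c$ is a nonincreasing function $K:\Rp\to[0,\infty]$ that is finite and constant on $[c,\infty)$.
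An \emph{evidence technology} specifies a set $\tech(c)$ of tests for each claim $c$.
Each $\tech(c)$ is convex, contains $0$, and is closed under adding nonnegative constants, and $\tech(c')\subseteq\tech(c)$ for $c'\le c$.
\end{definition}

Thus $K(c)$ is the cost of honest proof and $K(0)$ is the cost of fabricating the whole claim.
The conditions say that the court may randomize, waive the examination, charge a fee, or examine only part of a claim.
Except in \cref{sec:classes}, all claimants face the same technology.

\begin{definition}[Scale-free and regular technologies]\label{def:regular}
A technology is \emph{scale-free} if
\[
\tech(c)=\{t\mapsto cK(t/c):K\in\tech(1)\}\qquad\text{for all }c>0,
\]
and $\tech(1)$ contains every test that is the pointwise limit of a sequence of its members.
It is \emph{regular} if it is the smallest scale-free technology in which $\tech(1)$ contains a given set of \emph{generators}, each finite and concave on $[0,1]$.
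\end{definition}

The \emph{linear technology} of a dependence $\dep$ is the regular technology with generators
\begin{equation}\label{eq:linear}
K(t)=\dep(p)\min\{t,1\}+p\,(1-t)_+,\qquad p\ge\dep(p).
\end{equation}
These are the costs of \citet{zumer2026}, with $p^F=p$ and $p^T=\dep(p)$.
Regularity also allows a penalty that is concave in the false part, or a fine proportional to the whole claim for any detected lie.
Penalties that are convex in the false fraction of the claim give technologies that are scale-free but need not be regular.

\subsection{Menus and Mechanisms}

A \emph{menu} on a set $T\subseteq\Rp$ containing $0$ assigns to each report $c\in T$ an award $x(c)\in[0,c]$ and a test $K_c\in\tech(c)$.
A claimant with entitlement $t$ who reports $c$ has utility $x(c)-K_c(t)$.

A \emph{mechanism} consists of an allocation rule together with a test in $\tech(c_i)$ for every problem and every claimant $i$.
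For fixed $E$ and $c_{-i}$, it presents claimant $i$ with a menu on $\Rp$.
The court commits to the mechanism, and a claimant commits to his report before the test is drawn.
Claimants are risk neutral, so randomized mechanisms are covered by taking expectations.

\section{Incentives for Truthful Reporting}\label{sec:incentives}

After defining truthfulness, we reduce a scale-free technology to a single concave function.
That function gives both a way to build truthful menus and, for regular technologies, a bound on every truthful menu.

\subsection{Truthfulness}

\begin{definition}[Truthfulness]\label{def:truthful}
A menu is \emph{truthful} if
\[
u(t):=x(t)-K_t(t)\ge\max\{0,\;x(c)-K_c(t)\}\qquad\text{for all }t,c\in T.
\]
A mechanism is \emph{truthful} if every menu it presents is truthful.
Its \emph{welfare} $W(E,\claims)$ is the sum of the utilities when the entitlements are $\claims$ and are reported truthfully.
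\end{definition}

\begin{definition}[Optimal mechanisms and rules]\label{def:optimal}
A truthful mechanism is \emph{optimal} if no truthful mechanism has higher welfare at any problem.
Its rule is \emph{uniquely optimal} if, in addition, every truthful mechanism that matches its welfare at a problem makes the same awards there.
\end{definition}

Optimality is demanding, since the competing mechanism may be tailored to the problem at which the comparison is made.

In a truthful menu $x(0)=0$, so $u(0)=0$.
A person who is owed nothing therefore cannot profit from filing:
\begin{equation}\label{eq:outsider}
x(c)\le K_c(0)\qquad\text{for every }c\in T.
\end{equation}

\subsection{The Net Rate}\label{sec:net}

Fix a scale-free technology.
A test $K\in\tech(1)$ \emph{supports} a pair $(r,w)\in\Rp^2$ if
\begin{equation}\label{eq:support}
r-K(1)=w\qquad\text{and}\qquad r-K(t)\le tw\quad\text{for all }t\in[0,1].
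\end{equation}
When a unit claim is paid $r$ under this test, an honest claimant keeps $w$, and nobody keeps more than $w$ per unit of entitlement.
The \emph{net rate} $v(r)$ is the supremum of the values $w$ such that some test supports $(r,w)$.

\begin{lemma}[Properties of the net rate]\label{lem:v}
The supremum is attained. The function $v$ is concave, nondecreasing and continuous, and $0\le v(r)\le r$.
\end{lemma}
\begin{proof}
The constant test $r$ supports $(r,0)$, and $w\le r$ since tests are nonnegative.
If $K$ supports $(r,w)$ and $a\ge0$, then $K+a$ supports $(r+a,w)$, so $v$ is nondecreasing.
The conditions \eqref{eq:support} are preserved by convex combinations, so $v$ is concave.
Concavity gives continuity on $(0,\infty)$, and $0\le v(r)\le r$ gives it at $0$.

Take tests supporting $(r,w_n)$ with $w_n\to v(r)$.
By Helly's selection theorem, a subsequence converges pointwise in $[0,\infty]$.
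The limit lies in $\tech(1)$ and supports $(r,v(r))$.
\end{proof}

For each $r$, fix a test $K^r$ supporting $(r,v(r))$.
The \emph{calibrated test} for a claim $c>0$ with award $rc$ is $t\mapsto cK^r(t/c)$.
For the claim $0$ it is the zero test.
By \eqref{eq:support},
\begin{equation}\label{eq:calibrated}
rc-cK^r(t/c)\le\min\{t,c\}\,v(r),\qquad\text{with equality if }t\ge c.
\end{equation}
Below, an expression $c\,v(x/c)$ is read as $0$ when $c=0$.

\begin{proposition}[Sufficient condition for truthfulness]\label{prop:calibration}
Let $x(c)\in[0,c]$ be nondecreasing on $T$, with $x(c)/c$ nonincreasing on $T\setminus\{0\}$.
With calibrated tests these awards form a truthful menu, and $u(t)=t\,v(x(t)/t)$.
\end{proposition}
\begin{proof}
The formula for $u$, and hence $u\ge0$, follows from \eqref{eq:calibrated}.
The entitlement $0$ earns at most $0$ from any report, and the report $0$ earns $0$.
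Let $t,c>0$.

\emph{Over-reporting ($c>t$).} The utility is at most $t\,v(x(c)/c)\le t\,v(x(t)/t)$.

\emph{Under-reporting ($c<t$).} Since $v$ is concave and $v(0)=0$, the utility is
\[
c\,v\bigl(x(c)/c\bigr)\le t\,v\bigl(x(c)/t\bigr)\le t\,v\bigl(x(t)/t\bigr).\qedhere
\]
\end{proof}

\begin{proposition}[Bound for regular technologies]\label{prop:bound}
Let the technology be regular.
Then $v$ is the least concave nondecreasing function $\Rp\to\Rp$ with $v(K(0))\ge K(0)-K(1)$ for every generator $K$.
Moreover, every test $K$ of the technology satisfies
\begin{equation}\label{eq:bound}
x-K(t)\le t\,v(x/t)\qquad\text{for all }t>0\text{ and all real }x\in[0,K(0)].
\end{equation}
In particular, every truthful menu has $u(t)\le t\,v(x(t)/t)$.
\end{proposition}
\begin{proof}
The identity is a function of the stated kind, and so is any infimum of such functions.
Hence a least one $\tilde v$ exists, and $0\le\tilde v(r)\le r$.
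A generator is concave on $[0,1]$ and constant afterwards, so
\begin{equation}\label{eq:chord}
K(0)-K(t)\le\min\{t,1\}\,\bigl(K(0)-K(1)\bigr)\qquad(t\ge0).
\end{equation}
It therefore supports $(K(0),K(0)-K(1))$, and \cref{lem:v} gives $\tilde v\le v$.

The function $h(r):=r-\tilde v(r)$ is convex, nondecreasing and $1$-Lipschitz, with $h(0)=0$.
Put $h(\infty):=\lim_{r\to\infty}h(r)$.
We claim that every test of the technology satisfies
\begin{equation}\label{eq:star}
K(t)\ge t\,h\bigl(K(0)/t\bigr)\qquad\text{for all }t>0.
\end{equation}
This is trivial if $h\equiv0$. Otherwise $h(\infty)=\infty$, so tests satisfying \eqref{eq:star} are finite.
For a generator, \eqref{eq:chord} gives
\[
K(0)-K(t)\le\min\{t,1\}\,\tilde v(K(0))\le t\,\tilde v\bigl(K(0)/t\bigr),
\]
by monotonicity when $t\le1$ and by concavity when $t\ge1$. This is \eqref{eq:star}.
The property holds for the zero test and is unchanged by rescaling.
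It survives mixtures because $h$ is convex, added constants because $h$ is $1$-Lipschitz, and pointwise limits because $h$ is continuous on $[0,\infty]$.
The claim follows from the minimality in \cref{def:regular}.

For $x\le K(0)$ we obtain $x-K(t)\le x-t\,h(x/t)=t\,\tilde v(x/t)$.
A test supporting $(r,w)$ has $r\le K(0)$, so the case $t=1$ gives $w\le\tilde v(r)$.
Thus $v=\tilde v$ and \eqref{eq:bound} holds.
The last assertion follows from \eqref{eq:outsider}.
\end{proof}

\subsection{Posted Menus}\label{sec:posted}

The next construction works for every technology.
Take a truthful mechanism with a monotone rule $\phi$, a problem $(E,\claims)$, and a claimant $i$.
His \emph{posted menu} at $(E,\claims)$ assigns to a report $s$ the award and test that the mechanism gives him at $\bigl(E,(\min\{s,c_i\},c_{-i})\bigr)$.

\begin{lemma}[Posted menus]\label{lem:posted}
The posted menu is truthful and never awards more than $\phi_i(E,\claims)$.
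At the entitlement $c_i$ it gives the same award and utility as the mechanism gives at $(E,\claims)$.
\end{lemma}
\begin{proof}
The tests are available because the sets $\tech(c)$ are nested, and the bound on the awards follows from monotonicity.
For an entitlement $t\le c_i$, the incentive constraints are inherited from the mechanism.
Every test on the menu is constant on $[c_i,\infty)$.
Hence an entitlement $t>c_i$ values each option exactly as $c_i$ does, and a truthful report gives it the option chosen by $c_i$.
\end{proof}

Suppose each claimant is offered a fixed truthful menu, and the largest awards on these menus sum to at most $E'$.
This defines a truthful mechanism for these claimants and the estate $E'$.
We extend it to other estates and claimant sets by zero awards and zero tests.

\section{The Classical Rules}\label{sec:classical}

We start with a common regular technology, then let the technology differ between claimants, and finally drop regularity and scaling altogether.

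\subsection{The Proportional Rule}\label{sec:prop}

The \emph{proportional mechanism} is the proportional rule with calibrated tests.

\begin{theorem}[Optimality of the proportional rule]\label{thm:prop}
For every scale-free technology, the proportional mechanism is truthful and has welfare
\[
W^{\mathrm{PROP}}(E,\claims)=C\,v\bigl(r(E,\claims)\bigr).
\]
If the technology is regular, this mechanism is optimal.
If in addition $v$ is strictly concave on $[0,1]$, the proportional rule is uniquely optimal.
\end{theorem}
\begin{proof}
\emph{Truthfulness.}
The recovery rate is nonincreasing in $c_i$, and the award $\min\{c_i,Ec_i/C\}$ is nondecreasing in $c_i$.
\Cref{prop:calibration} gives truthfulness and the welfare.

\emph{Optimality.}
Let a truthful mechanism award $x$ at $(E,\claims)$. We may assume $C>0$.
By \cref{prop:bound} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
W(E,\claims)\le\sum_i c_i\,v\Bigl(\frac{x_i}{c_i}\Bigr)\le C\,v\Bigl(\frac{\sum_i x_i}{C}\Bigr)\le C\,v\bigl(r(E,\claims)\bigr).
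\end{equation}

\emph{Uniqueness.}
If $v$ is strictly concave on $[0,1]$, it is also strictly increasing there.
Equality in the second step of \eqref{eq:jensen} makes $x_i/c_i$ the same for all positive claims.
Equality in the third makes this common value $r(E,\claims)$.
\end{proof}

\begin{corollary}[Linear costs]\label{cor:linear}
The proportional mechanism is optimal for the linear technology of every dependence.
If $\dep$ is convex and $\dep(p)\le p$ for all $p\ge0$, it is implemented by the rates
\[
p^F=r(E,\claims),\qquad p^T=\dep(p^F),
\]
and its welfare on the conflict domain is $E-\dep(E/C)\,C$.
If such a $\dep$ is strictly convex, the proportional rule is uniquely optimal.
\end{corollary}
\begin{proof}
Linear technologies are regular.
Under the stated conditions, $p-\dep(p)$ is concave and nonnegative on $\Rp$, hence nondecreasing.
It equals $v(p)$ by \cref{prop:bound}, and the test \eqref{eq:linear} supports $(p,v(p))$.
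Now apply \cref{thm:prop}.
\end{proof}

For illustration, let $\dep(p)=\lambda p$ with $\lambda\in[0,1]$.
An honest claimant then pays the fraction $\lambda$ of his award, as under a contingency fee.
On the conflict domain the total loss is $\lambda E$, whatever the number of claimants.
With fixed rates, truthfulness needs $\lambda\le1/(N-1)$, and the smallest loss is $\lambda(1-1/N)C$ \citep{zumer2026}.
Take $100$ claimants, a recovery rate of $10\%$, and $\lambda=0.01$.
Then TAL--$1/N$ loses $9.9\%$ of the estate and the proportional mechanism loses $1\%$.
At $\lambda=0.02$ fixed rates cannot be truthful, while the proportional mechanism loses $2\%$.
Since $v$ is linear in this example, other efficient rules covered by \cref{prop:calibration}, such as CEA, tie with the proportional rule.

\paragraph{Remark: scope of the upper bound.}
The bound uses only \eqref{eq:outsider} and \eqref{eq:bound}, and \eqref{eq:bound} does not require the filed claim to be true.
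On the conflict domain it thus also covers procedures in which claimants exaggerate, provided that a person owed nothing cannot profit by imitating any of them.

\citet{zumer2026} require truthfulness only for entitlements in the conflict domain, which is weaker than \cref{def:truthful}.
Their notion implies \eqref{eq:outsider} when $C_{-i}>E$, so \eqref{eq:jensen} holds under it whenever $C_{-i}>E$ for all $i$.
At the remaining profiles their notion can permit higher welfare, because it lets a person owed nothing profit from filing.

\begin{proposition}[Collusion and false names]\label{prop:collusion}
Under the proportional mechanism, no group can raise its total utility above the truthful level, even if it may file any number of claims and distribute its entitlements among them.
\end{proposition}
\begin{proof}
Let the group have total entitlement $t$ and file claims totalling $c$, and let $r$ be the resulting recovery rate.
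Summing \eqref{eq:calibrated} over its claims bounds its utility by $\min\{t,c\}\,v(r)$.
This is the bound for a single claimant with entitlement $t$ and report $c$.
The proof of \cref{prop:calibration} shows that it is largest at $c=t$, where truthful reporting attains it.
\end{proof}

\subsection{Priority Classes}\label{sec:classes}

Some kinds of claims are easier to document than others.
Suppose that each claimant $i$ has his own publicly known regular technology, with net rate $v_i$.

\begin{theorem}[Claimant-specific costs]\label{thm:classes}
There is an optimal mechanism with an efficient rule.
It pays $r_ic_i$ to claimant $i$, where $\rates$ maximizes $\sum_ic_iv_i(r_i)$ subject to $\rates\in[0,1]^N$ and $\claims\cdot\rates\le E$.
Claimants with the same technology are paid at the same rate.

If the technologies are linear with $\dep_i(p)=\lambda_ip$ and $\lambda_i\in[0,1]$, it pays the classes of equal $\lambda_i$ in increasing order of $\lambda_i$, each in full before the next, and proportionally within a class.
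\end{theorem}
\begin{proof}
\emph{Construction.}
For $\mu\in[0,2]$, let $[a_i(\mu),b_i(\mu)]$ be the set of maximizers of $v_i(r)-\mu r$ on $[0,1]$.
If $\mu<\mu'$, then $b_i(\mu')\le a_i(\mu)$.
Hence any two vectors in
\[
\Gamma:=\{(1-\theta)\mathbf a(\mu)+\theta\mathbf b(\mu):\mu\in[0,2],\ \theta\in[0,1]\}
\]
are comparable coordinatewise.
By \cref{lem:v}, $b_i(0)=1$ and $b_i(2)=0$.
The interval-valued map $\mu\mapsto[\claims\cdot\mathbf a(\mu),\claims\cdot\mathbf b(\mu)]$ has a closed graph, so its values cover $[0,C]$.
For each problem choose $\rates\in\Gamma$ with $\claims\cdot\rates=\min\{E,C\}$, pay $r_ic_i$, and use calibrated tests.

\emph{Truthfulness.}
Raise a positive claim $c_i$ to $c_i'$, and let $\rates'$ be the new rates.
If $r_i'>r_i$, then $\rates'\ge\rates$ and the total payment strictly increases.
This requires $C<E$, and then $r_i=1$, a contradiction.
So $r_i'\le r_i$.

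The award of $i$ does not fall.
This is clear if $\rates'\ge\rates$.
If $\rates'\le\rates$, his rivals receive no more than before, while the total is no smaller.
Thus \cref{prop:calibration} applies.

\emph{Optimality.}
Let $\mu$ be the parameter of $\rates$, and let another truthful mechanism pay at rates $\mathbf s$.
Then $\claims\cdot\mathbf s\le\min\{E,C\}=\claims\cdot\rates$.
By \cref{prop:bound}, its welfare is at most
\[
\sum_ic_iv_i(s_i)\le\sum_ic_iv_i(r_i)+\mu\,\claims\cdot(\mathbf s-\rates)\le\sum_ic_iv_i(r_i).
\]
These two inequalities hold for every feasible $\mathbf s$, so $\rates$ solves the stated program.

In the linear case $v_i(r)=(1-\lambda_i)r$.
So $r_i$ equals $1$, $\theta$ or $0$ according as $1-\lambda_i$ is above, equal to or below $\mu$.
\end{proof}

\subsection{The Consistent Rules}\label{sec:consistent}

We now allow any technology.
If perfect verification is free, every efficient monotone rule is optimal.
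The meaningful form of (Q2) therefore concerns unique optimality.

We use the following theorem of \citet{young1987}.
For every efficient, continuous, symmetric and consistent rule there is a function $f(c,\mu)$, continuous and nondecreasing in $\mu\in[0,1]$, with $f(c,0)=0$ and $f(c,1)=c$, such that
\begin{equation}\label{eq:young}
\phi_i(E,\claims)=f(c_i,\mu)\qquad\text{whenever}\quad\sum_jf(c_j,\mu)=\min\{E,C\}.
\end{equation}
We have rescaled the parameter to $[0,1]$. Zero claims, which consistency allows us to remove, are covered by $f(0,\cdot)=0$.

\begin{theorem}[Optimality and consistency]\label{thm:consistent}
An efficient, continuous, monotone and symmetric rule is uniquely optimal for some evidence technology if and only if it is consistent.
\end{theorem}
\begin{proof}
\emph{Necessity.}
Let $\phi$ be uniquely optimal, and fix an optimal mechanism with rule $\phi$.
Let $x=\phi(E,\claims)$, let $S$ be a group, and put $E_S=\sum_{i\in S}x_i$.
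Write $u_i$ for the utilities at $(E,\claims)$.

Offer the members of $S$ their posted menus from $(E_S,\claims_S)$, and the others their posted menus from $(E,\claims)$.
By \cref{lem:posted}, this is a truthful mechanism for the estate $E$.
Its welfare at $\claims$ is $W(E_S,\claims_S)+\sum_{i\notin S}u_i$, so optimality gives
\[
W(E_S,\claims_S)\le\sum_{i\in S}u_i.
\]
Next consider $S$ alone, and offer its members their posted menus from $(E,\claims)$.
This is a truthful mechanism for the estate $E_S$.
At $\claims_S$ it awards $x_S$ and has welfare $\sum_{i\in S}u_i\ge W(E_S,\claims_S)$.
Unique optimality gives $\phi(E_S,\claims_S)=x_S$.

\emph{Sufficiency.}
Let $\phi$ be consistent, with $f$ as in \eqref{eq:young}.
First, $f$ is nondecreasing in $c$.
Indeed, for $c<c'$ and $E=f(c,\mu)+f(c',\mu)$, monotonicity and symmetry give
\[
f(c,\mu)=\phi_1(E,(c,c'))\le\phi_1(E,(c',c'))=E/2.
\]
Define
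\[
V(c,x):=\int_0^1\min\{x,f(c,s)\}\,ds,
\]
which is nondecreasing in both arguments and lies in $[0,x]$.
Writing $t\wedge c=\min\{t,c\}$, put
\[
K_{c,\mu}(t):=f(c,\mu)-V\bigl(t\wedge c,\;f(t\wedge c,\mu)\bigr).
\]
This is a test for $c$, and $K_{c,0}=0$.
Let $\tech(c)$ be the convex hull of the tests $K_{c',\mu}+a$ with $c'\le c$, $\mu\in[0,1]$ and $a\ge0$.

At a problem $(E,\claims)$, take the largest $\mu$ with $\sum_jf(c_j,\mu)\le E$.
Award $f(c_i,\mu)=\phi_i(E,\claims)$ and apply the test $K_{c_i,\mu}$.
For fixed $E$ and $c_{-i}$, write $\mu(c)$ and $x(c)$ for the parameter and the award when $i$ reports $c$.
The former is nonincreasing and the latter is nondecreasing.
With entitlement $t$, the truthful report earns $V(t,x(t))\ge0$.
A report $c>t$ earns $V(t,f(t,\mu(c)))\le V(t,x(t))$, and a report $c<t$ earns $V(c,x(c))\le V(t,x(t))$.
So the mechanism is truthful.

It remains to bound the other truthful mechanisms.
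The function
\[
H(c,x):=x-V(c,x)=\int_0^1\bigl(x-f(c,s)\bigr)_+\,ds
\]
is convex, nondecreasing and $1$-Lipschitz in $x$, and nonincreasing in $c$.
For $K=K_{c',\mu}$ with $c'\le c$, we have $K(c)=H(c',K(0))\ge H(c,K(0))$.
The inequality $K(c)\ge H(c,K(0))$ survives added constants and mixtures, so it holds throughout $\tech(c)$.
By \eqref{eq:outsider}, a truthful mechanism that awards $y$ at $(E,\claims)$ gives claimant $i$ at most $y_i-H(c_i,y_i)=V(c_i,y_i)$.
Its welfare is therefore at most
\begin{equation}\label{eq:integrals}
\int_0^1\sum_i\min\{y_i,f(c_i,s)\}\,ds\le\int_0^1\min\Bigl\{E,\sum_if(c_i,s)\Bigr\}\,ds.
\end{equation}
The vectors $(f(c_i,s))_i$ increase with $s$, so our mechanism attains the right side.

If another mechanism attains it, the two integrands in \eqref{eq:integrals} agree everywhere, since they are ordered and continuous.
At $s=\mu$ this gives $y_i\ge f(c_i,\mu)$ for all $i$.
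As $\sum_iy_i\le\min\{E,C\}$, we conclude that $y=\phi(E,\claims)$.
\end{proof}

So CEA, CEL, the Talmud rule and every TAL--$\theta$ with fixed $\theta$ are each uniquely optimal for some technology.
The necessity proof uses only monotonicity, and it excludes the rule that applies TAL--$1/N$ whenever there are $N$ claimants.
That rule divides $20$ among the claims $(6,20,20)$ as $(2,9,9)$, but divides $11$ among the claims $(6,20)$ as $(3,8)$.

\section{Bayesian Truthfulness}\label{sec:bayes}

Fix $E>0$ and $N$.
In this section and the next, entitlements are drawn independently from known distributions with finite supports.
Let $T_i$ be the support for claimant $i$ together with $0$, so that a person owed nothing must still be deterred.

\begin{definition}[Bayesian truthfulness]\label{def:bayes}
Given a mechanism on $\prod_iT_i$, let $X_i(c)$ and $\bar K_{i,c}\in\tech(c)$ be the expected award and the expected test of claimant $i$ when he reports $c$ and his rivals are truthful.
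The mechanism is \emph{Bayesian truthful} if, for every $i$, these form a truthful menu on $T_i$.
\end{definition}

Every truthful mechanism is Bayesian truthful.
We call $X_i(c)/c$ the \emph{expected rate} of a claim $c>0$.

\subsection{The Optimal Bayesian Mechanism}

Let $\psi$ minimize
\begin{equation}\label{eq:quadratic}
\sum_i\sum_{c\in T_i\setminus\{0\}}\Pr(c_i=c)\,\frac{X_i(c)^2}{c}
\end{equation}
over the compact set of efficient rules on $\prod_iT_i$, and let $\rho_i(c)$ be its expected rates.
This rule makes the expected rates as equal as the estate allows. It does not depend on the technology.

\begin{theorem}[Optimal Bayesian mechanism]\label{thm:bayes}
For every regular technology, the rule $\psi$, with tests calibrated to the expected awards, is Bayesian truthful.
It maximizes expected welfare among all Bayesian truthful mechanisms.
\end{theorem}
\begin{proof}
We consider only profiles of positive probability and ignore zero claims.

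\emph{Priority.}
The derivative of \eqref{eq:quadratic} with respect to $\psi_i(\claims)$ is $2\Pr(\claims)\rho_i(c_i)$.
Hence $\rho_i(c_i)<\rho_j(c_j)$ implies $\psi_i(\claims)=c_i$ or $\psi_j(\claims)=0$, since otherwise a small transfer from $j$ to $i$ would lower \eqref{eq:quadratic}.
So $\psi$ pays claims in increasing order of expected rate.
All expected rates are positive: a claim with rate $0$ is never paid, so at a profile containing it nobody would be paid.

Given $c_{-i}$, let $Y^{<}(\rho)$ and $Y^{\le}(\rho)$ be the totals of the rival claims with expected rate below $\rho$ and at most $\rho$, respectively.
Priority and efficiency give
\begin{equation}\label{eq:sandwich}
\min\bigl\{c,\,(E-Y^{\le}(\rho_i(c)))_+\bigr\}\le\psi_i(c,c_{-i})\le\min\bigl\{c,\,(E-Y^{<}(\rho_i(c)))_+\bigr\}.
\end{equation}

\emph{Truthfulness.}
Let $0<c<c'$ lie in $T_i$.
Suppose $\rho_i(c)<\rho_i(c')$, and put $R=(E-Y^{\le}(\rho_i(c)))_+$. By \eqref{eq:sandwich},
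\[
\frac{\psi_i(c,c_{-i})}{c}\ge\min\{1,R/c\}\ge\min\{1,R/c'\}\ge\frac{\psi_i(c',c_{-i})}{c'}.
\]
Averaging over $c_{-i}$ gives a contradiction. So $\rho_i$ is nonincreasing.

If $\rho_i(c')=\rho_i(c)$, then clearly $X_i(c')\ge X_i(c)$.
If $\rho_i(c')<\rho_i(c)$, put $R=(E-Y^{\le}(\rho_i(c')))_+$.
Then \eqref{eq:sandwich} gives $\psi_i(c',c_{-i})\ge\min\{c,R\}\ge\psi_i(c,c_{-i})$.
So $X_i$ is nondecreasing.
By \cref{prop:calibration}, the mechanism is Bayesian truthful, with expected welfare $\sum_i\Ex[c_iv(\rho_i(c_i))]$.

\emph{Optimality.}
Let $v'$ be the left derivative of $v$.
By \cref{prop:bound} and concavity, a Bayesian truthful mechanism with rule $\phi$ has expected welfare at most
\[
\sum_i\Ex\bigl[c_iv(\rho_i(c_i))\bigr]+\Ex\sum_iv'(\rho_i(c_i))\,\bigl(\phi_i(\claims)-\psi_i(\claims)\bigr).
\]
The weights $v'(\rho_i(c_i))$ are nonnegative, and $\psi$ is efficient and pays claims of larger weight first.
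Hence the last sum is nonpositive at every profile.
\end{proof}

\subsection{Arbitrary Scale-Free Technologies}

Without regularity, a small lie may be harder to deter than a complete fabrication, and \cref{prop:bound} no longer applies.
We replace it by averaging a mechanism over many scales.
For $m\ge2$, put $q=1-m^{-1/2}$.
The \emph{Zipf prior} of order $m$ gives the entitlement $q^k$ a probability proportional to $q^{-k}$, for $k=0,\dots,m-1$.

\begin{theorem}[A least favorable prior]\label{thm:zipf}
Fix a scale-free technology, $r>0$ and $\varepsilon>0$.
Let all entitlements follow the Zipf prior of order $m$, and let $E=r\,\Ex[C]$.
For all sufficiently large $m$ and every $N$, each Bayesian truthful mechanism satisfies
\[
\Ex[W]\le\bigl(v(r)+\varepsilon\bigr)\,\Ex[C].
\]
If $r\le1$, then $\Ex[W^{\mathrm{PROP}}]/\Ex[C]\to v(r)$ as $N\to\infty$ with $m$ fixed.
\end{theorem}
\begin{proof}
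\emph{Averaging.}
Given a Bayesian truthful mechanism, rescale each option to the unit claim:
\[
r_{ik}=q^{-k}X_i(q^k),\qquad K_{ik}(t)=q^{-k}\bar K_{i,q^k}(q^kt),\qquad w_{ik}=r_{ik}-K_{ik}(1).
\]
Then $K_{ik}\in\tech(1)$ and $0\le w_{ik}\le r_{ik}\le1$.
Let $\hat r$, $\hat K$ and $\hat w$ be their unweighted averages over all pairs $(i,k)$.
Every pair contributes the same amount to $\Ex[C]$, so
\[
\hat r\le E/\Ex[C]=r,\qquad \hat w=\hat r-\hat K(1)=\Ex[W]/\Ex[C].
\]

Fix an integer $j\ge0$.
If $k+j<m$, the entitlement $q^{k+j}$ does not gain by reporting $q^k$, which means that
\[
r_{ik}-K_{ik}(q^j)\le q^jw_{i,k+j}.
\]
There are at most $j$ other values of $k$, and for them the left side is at most $1$.
Averaging gives $\hat r-\hat K(q^j)\le q^j\hat w+j/m$.
For $t\in(0,1]$, choose $j$ with $q^{j+1}<t\le q^j$, so that $j\le\sqrt m\,\ln(1/t)$.
Since $\hat K$ is nonincreasing,
\begin{equation}\label{eq:almost}
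\hat r-\hat K(t)\le\frac{t\hat w}{q}+\frac{\ln(1/t)}{\sqrt m}.
\end{equation}

\emph{Passing to the limit.}
Suppose the bound fails for arbitrarily large $m$.
By Helly's theorem, along a subsequence of counterexamples we have $\hat r\to r'\le r$, $\hat w\to w\ge v(r)+\varepsilon$, and $\hat K\to K\in\tech(1)$ pointwise.
Then $r'-K(1)=w$, and \eqref{eq:almost} gives $r'-K(t)\le tw$ on $(0,1]$.
This extends to $t=0$ because $K$ is nonincreasing.
So $K$ supports $(r',w)$, whence $w\le v(r')\le v(r)$, a contradiction.

\emph{The proportional mechanism.}
With $s=C/\Ex[C]$, we have $W^{\mathrm{PROP}}/\Ex[C]=s\,v(\min\{1,r/s\})\le r$.
The law of large numbers and bounded convergence give the limit.
\end{proof}

\begin{corollary}[The proportional guarantee is best possible]\label{cor:minimax}
Let the technology be scale-free.
\begin{enumerate}
\item[(a)] For every truthful mechanism and all $r,\varepsilon>0$, there is a problem with $C>0$, $|E/C-r|<\varepsilon$ and $W\le(v(r)+\varepsilon)C$.
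\item[(b)] If some mechanism with a monotone rule is optimal, then the proportional mechanism is optimal.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Take $m$ from \cref{thm:zipf} for the error $\varepsilon/2$.
If no such problem existed, then $W\ge0$ and the law of large numbers would give $\liminf_{N\to\infty}\Ex[W]/\Ex[C]\ge v(r)+\varepsilon$, a contradiction.

(b) Suppose that at some problem the optimal mechanism gives a claim $c_i>0$ the award $\rho c_i$ and the utility $wc_i$.
Rescale its posted menu.
For every $c>0$ this yields a truthful menu that awards at most $\rho c$ and gives the entitlement $c$ the utility $wc$.
Combining such menus, optimality implies $W(E',\claims')\ge wC'$ at every problem with $E'\ge\rho C'$.
Part (a) with $r=\rho+\varepsilon$ gives $w\le v(\rho+\varepsilon)+\varepsilon$, and so $w\le v(\rho)$.
Thus the optimal mechanism satisfies the first inequality of \eqref{eq:jensen}, and its welfare is at most $W^{\mathrm{PROP}}$.
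\end{proof}

\section{The Price of Dominant-Strategy Truthfulness}\label{sec:price}

The proportional mechanism equalizes recovery rates within each profile.
The mechanism of \cref{thm:bayes} can also smooth them across profiles, but it needs the prior and offers weaker incentives.
The resulting gain is controlled by the following inequality, in which $\gamma$ is Euler's constant.

\begin{lemma}[Sums of expected awards]\label{lem:dickman}
Let $c_1,\dots,c_N$ be independent with finite supports, and let $\phi_i(\claims)\ge0$ satisfy $\sum_i\phi_i(\claims)\le1$.
Let $Z_i$ be a function of $c_i$ with $0\le Z_i\le\Ex[\phi_i\mid c_i]$, and put $S=\sum_iZ_i$. Then
\[
\Ex(S-1)_+\le\frac{e^{-\gamma}}{2}\,\Ex[S].
\]
\end{lemma}

We prove this lemma in \cref{app:dickman}.

\begin{theorem}[Tight comparison with the Bayesian optimum]\label{thm:price}
For every regular technology and every prior, each Bayesian truthful mechanism satisfies
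\[
\Ex[W^{\mathrm{PROP}}]\ge\Bigl(1-\frac{e^{-\gamma}}{2}\Bigr)\Ex[W].
\]
The constant cannot be increased, even for linear technologies with convex dependence.
If no entitlement exceeds $\delta E$, where $0<\delta\le1$, the inequality also holds with the constant $1-\sqrt\delta/2$.
\end{theorem}
\begin{proof}
By scaling, let $E=1$.

\emph{Lower bound.}
By \cref{lem:v}, there is a finite measure $\nu$ on $(0,1]$ with $v(r)=\int\min\{r,a\}\,d\nu(a)$ for $r\in[0,1]$.
It is given by $\nu([a,1])=v'(a)$, the left derivative.
Put $S_a=\sum_i\min\{X_i(c_i),ac_i\}$.
\Cref{prop:bound,thm:prop} give
\[
\Ex[W]\le\int\Ex[S_a]\,d\nu(a),\qquad
\Ex[W^{\mathrm{PROP}}]=\int\Ex\min\{1,aC\}\,d\nu(a).
\]
Since $aC\ge S_a$, we have $\min\{1,aC\}\ge S_a-(S_a-1)_+$.
Applying \cref{lem:dickman} to $S_a$ proves the bound.

\emph{Small claims.}
Let $\sigma=\Ex[S_a]\le1$.
The terms of $S_a$ are independent and lie in $[0,\delta]$, so its variance is at most $\delta\sigma$. Hence
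\[
\Ex|S_a-1|\le\sqrt{\delta\sigma+(1-\sigma)^2}\le1-\sigma+\sigma\sqrt\delta,
\]
where the squares of the last two expressions differ by $\sigma(1-\sigma)(2\sqrt\delta-\delta)\ge0$.
As $2y_+=|y|+y$, we obtain $\Ex(S_a-1)_+\le\sigma\sqrt\delta/2$, which replaces \cref{lem:dickman} above.

\emph{Tightness.}
Let $N\ge2$, and let each claimant draw a level $\ell$ uniformly from $\{1,\dots,L\}$.
If the estate is split equally among those with the highest level, the expected award at level $\ell$ is
\[
Z(\ell)=L\int_{(\ell-1)/L}^{\ell/L}u^{N-1}\,du.
\]
Put $a=Z(1)>0$ and give level $\ell$ the entitlement $Z(\ell)/a\ge1$.
This split is then feasible, and every positive claim has expected rate $a$.

Take $\dep(p)=(p-a)_+$, so that $v(r)=\min\{r,a\}$.
By \cref{prop:calibration}, calibrated tests make the split Bayesian truthful, with expected welfare $1$.
The proportional mechanism has expected welfare $\Ex\min\{1,\sum_iZ(\ell_i)\}$.
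As $L\to\infty$, each $Z(\ell_i)$ converges in law to $U_i^{N-1}$ with $U_i$ uniform on $[0,1]$.
This variable has density $by^{b-1}$, where $b=1/(N-1)$.
By Dirichlet's integral, the limiting welfare is
\[
1-\Ex\Bigl(1-\sum_iU_i^{N-1}\Bigr)_+=1-\frac{\Gamma(1+b)^N}{\Gamma(2+Nb)}.
\]
Since $\ln\Gamma(1+b)=-\gamma b+O(b^2)$ and $\Gamma(3)=2$, this tends to $1-e^{-\gamma}/2$ as $N\to\infty$.
\end{proof}

By \cref{thm:prop}, the same constant is the exact worst-case ratio between the best dominant-strategy mechanism and the best Bayesian mechanism.

\section{Conclusion and Future Work}\label{sec:conclusion}

The proportional rule fails under costly evidence when scrutiny is fixed in advance.
Once scrutiny may follow the recovery rate, the same rule is the best truthful rule for every regular technology.
Other technologies select other rules, and consistency identifies which ones.
\Cref{tab:summary} collects the results.

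\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.29\textwidth}p{0.45\textwidth}l}
\hline
Technology & Conclusion & Result\\
\hline
Regular & The proportional rule is optimal at every profile. & \Cref{thm:prop}\\
Linear, claimant-specific $\lambda_i$ & Priority classes with proportional division are optimal. & \Cref{thm:classes}\\
Scale-free & The proportional rule has the best worst-case guarantee. & \Cref{cor:minimax}\\
Arbitrary & Unique optimality for some technology is equivalent to consistency. & \Cref{thm:consistent}\\
Regular, with a known prior & The tight ratio of proportional to optimal welfare is $1-e^{-\gamma}/2$. & \Cref{thm:price}\\
\hline
\end{tabular}
\caption{Optimal rules by evidence technology. The fourth row concerns efficient, continuous, monotone and symmetric rules.}
\label{tab:summary}
\end{table}

Three questions remain.
First, our Bayesian results assume independence.
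Creditors of one debtor often know something about each other, and a court might use this knowledge in place of evidence.
Second, for scale-free technologies that are not regular we have found the best guarantee, but not the best mechanism for a given prior.
Third, a calibrated test may be a lottery, for example when $\dep$ is not convex.
It would be useful to know the optimum in that case if a claimant may withdraw after learning which test was drawn.

\appendix
\section{Proof of the Bound on Sums of Expected Awards}\label{app:dickman}

Write $\kappa=e^{-\gamma}=0.56145\ldots$.
For $z\in[0,1]$, let $D_z$ be the sum of the points of a Poisson process on $(z,1]$ with intensity $dy/y$.
Then $\Ex[D_z]=1-z$, and $D_0$ has the Dickman distribution.
We first prove the inequality for $D_z$ and then show that $D_z$ is the worst case.

We use one classical fact \citep[Chapter~III.6]{tenenbaum2015}.
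Buchstab's function $\omega$ is the continuous solution of $u\omega(u)=1$ on $[1,2]$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$.
It satisfies $\omega(u)\to\kappa$ as $u\to\infty$.

\begin{lemma}[The extremal family]\label{lem:extremal}
For every $z\in[0,1]$, $\Ex(D_z-1)_+\le\kappa(1-z)/2$.
\end{lemma}
\begin{proof}
The case $z=0$ follows from the others by monotone convergence, so let $z>0$.

\emph{Distribution of $D_z$.}
Let $\eta$ be the measure $dy/y$ on $[1,\infty)$, and let $G(u)$ be the mass that $\sum_{k\ge0}\eta^{*k}/k!$ gives to $[0,u]$.
The Poisson process has total intensity $\ln(1/z)$.
Conditioning on its number of points and rescaling gives
\[
\Pr(D_z\le x)=z\,G(x/z)\qquad(0\le x\le1).
\]
The function $G$ is continuous on $\Rp$ and equals $1$ on $[0,1]$.
Multiplying $\eta^{*k}$ by its variable gives $k\,(y\eta)*\eta^{*(k-1)}$, and $y\eta$ is Lebesgue measure on $[1,\infty)$.
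Summing over $k$ yields $uG'(u)=G(u-1)$ for $u>1$.
Hence $G(u)=(u+1)\,\omega(u+1)$.

\emph{An estimate for $G$.}
Put $\Delta(u)=G(u)-\kappa(u+1)$.
Then $u\Delta'(u)=\Delta(u-1)$ for $u>1$, and $\Delta(u)/u\to0$.

The function $\Delta$ has a zero in every interval $[u,u+1]$ with $u\ge0$.
Otherwise, for some sign and some $\varepsilon>0$, the function $\pm\Delta(s)-\varepsilon(s+1)$ would be nonnegative on that interval.
It solves the same delay equation, so it would stay nonnegative from there on, contradicting $\Delta(s)/s\to0$.

On $[1,2]$, the function $\Delta(u)=1+\ln u-\kappa(u+1)$ is concave.
Its endpoint values are $1-2\kappa>-0.123$ and $1+\ln2-3\kappa>0$, and its maximum is $\gamma-\kappa<0.016$.
So $|\Delta|<1/8$ there.
Suppose $u>2$ is the first later point with $|\Delta(u)|=1/8$, and take a zero $u_0\in[u,u+1]$. Then
\[
|\Delta(u)|\le\int_u^{u_0}\frac{|\Delta(s-1)|}{s}\,ds\le\frac1{16},
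\]
a contradiction.
Since $3\kappa/2<7/8$, it follows that
\[
G(u)-1\le\kappa(u+1)-\tfrac78\le\kappa\bigl(u-\tfrac12\bigr)\qquad(u\ge1).
\]

\emph{Conclusion.}
Using $(y-1)_+=y-1+(1-y)_+$,
\[
\begin{aligned}
\Ex(D_z-1)_+&=-z+\int_0^1zG(x/z)\,dx=z\int_z^1\bigl(G(x/z)-1\bigr)\,dx\\
&\le\kappa\int_z^1\Bigl(x-\frac z2\Bigr)dx=\frac{\kappa(1-z)}{2}.
\end{aligned}
\]
\end{proof}

\begin{proof}[Proof of \Cref{lem:dickman}]
Put $z=1-\Ex[S]\in[0,1]$ and $\Lambda=\ln(1/z)\in[0,\infty]$.
By \cref{lem:extremal}, it suffices to show that $\Ex(S-1)_+\le\Ex(D_z-1)_+$.

\emph{Feasibility.}
Using auxiliary independent randomness for each $i$, write $Z_i=g_i(\tau_i)$.
Here $g_i:\Rp\to[0,1]$ is nonincreasing, and $\tau_i$ is exponential with mean $1$ and depends only on $c_i$ and the randomness of $i$.
Put $y_i(s)=e^{-s}g_i(s)$.
For all $a_1,\dots,a_N\ge0$ with sum $A$,
\[
\sum_i\int_0^{a_i}y_i(s)\,ds=\sum_i\Ex[Z_i;\tau_i\le a_i]\le\Ex\sum_i\phi_i\mathbf 1\{\tau_i\le a_i\}\le1-e^{-A}.
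\]
The last step holds because the sum is at most $1$ and vanishes unless some $\tau_i\le a_i$.
The left side is also at most $\Ex[S]=1-e^{-\Lambda}$, so it is at most $\int_0^{\min\{A,\Lambda\}}e^{-s}\,ds$.

For $b>0$, let $a_i$ be the length of the initial interval on which $y_i>b$.
Subtracting $bA$ gives
\begin{equation}\label{eq:majorize}
\sum_i\int_0^\infty\bigl(y_i(s)-b\bigr)_+\,ds\le\int_0^\Lambda\bigl(e^{-s}-b\bigr)_+\,ds.
\end{equation}
At $b=0$ both sides equal $\Ex[S]$.

\emph{Passing to Poisson sums.}
Let $\tau_i$ be the first point of a unit-rate Poisson process $\Pi_i$ on $\Rp$, independently for each $i$, and put $Z_i'=\sum_{s\in\Pi_i}y_i(s)$.
Then $\Ex[Z_i']=\Ex[Z_i]$.
For $b>0$, let $a\in[0,\infty]$ be the length of the initial interval on which $g_i>b$.
The process has points in $[0,a]$ only if $\tau_i\le a$, so
\[
\Ex(Z_i'-b)_+\ge\Ex[Z_i'-b;\tau_i\le a]\ge\int_0^ay_i(s)\,ds-b\Pr(\tau_i\le a)=\Ex(Z_i-b)_+.
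\]
For $b\le0$ the two ends are equal.
Replace the $Z_i$ by the $Z_i'$ one at a time, conditioning on the other terms.
This gives $\Ex(S-1)_+\le\Ex(S'-1)_+$, where $S'=\sum_iZ_i'$.

\emph{Comparing the Poisson sums.}
The variable $D_z$ is distributed as the sum of $e^{-s}$ over a unit-rate Poisson process on $[0,\Lambda)$.
For $\theta\in[0,1]$, run the processes defining $S'$ at rate $1-\theta$ and, independently, the process defining $D_z$ at rate $\theta$.
Let $Q_\theta$ be the total, and put $B_\theta=(1-Q_\theta)_+$.
An extra term $y\ge0$ raises $(Q_\theta-1)_+$ by $(y-B_\theta)_+$.
Differentiating with respect to the rates \citep[Chapter~19]{last2017} therefore gives
\[
\begin{aligned}
&\Ex(D_z-1)_+-\Ex(S'-1)_+\\
&\qquad=\int_0^1\Ex\biggl[\int_0^\Lambda(e^{-s}-B_\theta)_+\,ds-\sum_i\int_0^\infty\bigl(y_i(s)-B_\theta\bigr)_+\,ds\biggr]d\theta.
\end{aligned}
\]
To justify this identity, first restrict all processes and the inner integrals to $s\le L$.
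The intensities are then finite, and the Poisson series can be differentiated term by term.
Every term contributed at position $s$ is at most $e^{-s}$, so dominated convergence lets $L\to\infty$.

By \eqref{eq:majorize}, the expression in brackets is nonnegative. This completes the proof.
\end{proof}

\end{document}
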